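\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{On the order type of the set of minor-closed densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eppstein proved that the limiting densities of minor-closed classes of graphs form a well-ordered set of order type at least $\omega^\omega$. We show that this bound is not sharp: the type $\omega^\omega$ is reached below density $3$, and the whole set has order type at least $\omega^{\omega^\omega}$. We also show that its gaps near $x$ are exponentially small in $x$. The proofs iterate a gluing construction.
\end{abstract}

\section{Introduction}
Graphs are finite and simple. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and call $e(G)/v(G)$ its \emph{density}. Let $\cF$ be a minor-closed class that contains arbitrarily large graphs, but not all graphs. Its \emph{limiting density} is
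$$\delta(\cF)=\limsup_{n\to\infty}\frac1n\max\{e(G): G\in\cF,\ v(G)=n\},$$
which is finite by a theorem of Mader \cite{Mad67}. The subject of this paper is the set $B$ of all these numbers.

Eppstein \cite{Epp10} derived from the graph minor theorem \cite{RS04} that $B$ is closed and well-ordered. He also showed that $B$ is the closure of the set of densities of those graphs that have no denser minor. These are the only facts about $B$ that we use. He proved that the order type of $B$ is at least $\omega^\omega$, and left its value open. Since then McDiarmid and Przykucki \cite{MP19} have determined $B$ up to $2$, Kapadia and Norin \cite{KN20} have shown that every element of $B$ is rational, and Kominatos, Mahmoud and Thilikos \cite{KMT26} have characterized the classes of each limiting density below $3/2$. To our knowledge it has remained open whether the order type equals $\omega^\omega$. We prove in Section \ref{sec:order} that it does not.

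\begin{theorem}\label{th:type}
The order type of $B$ is at least $\omega^{\omega^\omega}$. More precisely, for every integer $k\ge2$ the set $B\cap(k,k+1)$ has order type at least $\omega^{\omega^{k-1}}$.
\end{theorem}

This is a statement about cluster points. Every point of $B$ has \emph{order at least $0$}. For an ordinal $\alpha>0$, a point of $B$ has \emph{order at least $\alpha$} if, for every $\beta<\alpha$, it is the limit of a strictly increasing sequence of points of order at least $\beta$. Eppstein showed that $d+1$ is a cluster point whenever $d\in B$. Thus each unit of density buys one more order, and this is the source of the bound $\omega^\omega$. It turns out that three units buy infinitely many.

\begin{theorem}\label{th:order}
Let $d\in B$ and let $k\ge2$ be an integer. Then $d+k+1$ is a point of $B$ of order at least $\omega^{k-1}$. In particular, $3$ is a cluster point of infinite order.
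\end{theorem}

McDiarmid and Przykucki \cite{MP19} showed that the gaps of $B$ near $x$ shrink at a polynomial rate as $x\to\infty$. In Section \ref{sec:gaps} we obtain an exponential rate.

\begin{theorem}\label{th:gaps}
For every real $x\ge3$ there is $x^*\in B$ with
$$x<x^*\le x+2^{-\lfloor (x-1)/2\rfloor}.$$
\end{theorem}

Our starting point is the argument by which Bubeck and Linial \cite{BL16} proved that the limit set of local profiles of trees is convex. They glue many trees in a row, so that subgraph counts add up, except for a boundary term that disappears in the limit. We glue graphs in a row along cliques and, borrowing their word, call the result a millipede. We then use long millipedes as the legs of a new millipede, and repeat. Here the boundary term has to be computed exactly, because it decides how often the operation can be repeated. This is done in Section \ref{sec:glue}.

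Gluing in a row is also central to \cite{KN20}, where it produces extremal subclasses of bounded pathwidth. The skeletons of our graphs are the simple $k$-trees of \cite{MJP06}. The recursion in Section \ref{sec:order} is similar in spirit to the one behind the fusible numbers \cite{ENX22}, although we use no result about them. We do not determine the exact order type of $B$. This and other questions are collected in Section \ref{sec:open}.

\section{Gluing along cliques}\label{sec:glue}
Fix an integer $k\ge2$. We first define a family of graphs, then bound the number of edges in their minors, and finally read off points of $B$. The empty graph counts as a minor of every graph, and $z^+=\max(z,0)$.

\medskip\noindent
\textbf{Step 1: the construction.}
A \emph{plan} is either the empty plan $\emptyset$ or a tuple $T=(L;T_1,\dots,T_k)$, where $T_1,\dots,T_k$ are plans and $L$ is a possibly empty graph, called a \emph{load}. Plans are finite. Each plan $T$ defines a connected graph $G(T)$ with a distinguished ordered $k$-clique $R=(r_1,\dots,r_k)$, its \emph{root}. The graph $G(\emptyset)$ is just the root. For $T=(L;T_1,\dots,T_k)$ we start with $R$ and proceed as follows.
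\begin{itemize}
\item Add a vertex $y$ adjacent to all of $R$, and put $Y=R\cup\{y\}$.
\item Add a copy of $L$, and join each of its vertices to all of $Y$.
\item For each $i$, let $R_i$ be the clique obtained from $R$ by replacing $r_i$ with $y$. Add a copy of $G(T_i)$, identifying its root with $R_i$.
\end{itemize}

For real $x$ define
$$a_L(x)=k-x+\max_{J\text{ a minor of }L}\big(e(J)+(k+1-x)v(J)\big).$$
The \emph{value} of a plan is given by $f_\emptyset=0$ and
\begin{equation}\label{eq:f}
f_T=\max\Big(f_{T_1},\dots,f_{T_k},\ a_L+\sum_{i=1}^k f_{T_i}\Big).
\end{equation}
All these functions are continuous. Each $f_T$ is nonnegative and nonincreasing, and
\begin{equation}\label{eq:slope}
a_L(x)-a_L(x')\ge x'-x\qquad\text{for }x\le x'.
\end{equation}
A load $L$ is \emph{admissible at $x$} if $x>k$ and
\begin{enumerate}
\item[(i)] every nonempty minor of $L$ has density less than $x-k$;
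\item[(ii)] $a_L(x)>-(x-k+1)/2$.
\end{enumerate}
A plan, or any other object built from loads, is admissible at $x$ if all the loads occurring in it, at any depth, are. This is an open condition on $x$.

\medskip\noindent
\textbf{Step 2: the minors of $G(T)$.}
The value of $T$ controls all the minors of $G(T)$. The underlying reason is that identifying two vertices of a $(k+1)$-clique collapses all but two of its $k$-subsets.

\begin{lemma}\label{lem:minor}
Let $T$ be a plan and let $x$ be real.
\begin{enumerate}
\item[(a)] Some minor $H$ of $G(T)$ satisfies $e(H)-xv(H)=f_T(x)+\binom k2-kx$.
\item[(b)] If $x>k$ and $T$ is admissible at $x$, then every minor $H$ of $G(T)$ satisfies $e(H)-xv(H)\le f_T(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the argument $x$ throughout.

(a) We find $H$ by induction on $T$, without deleting a root vertex or identifying two root vertices. For $T=\emptyset$ take the root. If $f_T=f_{T_i}$, delete $L$ and the non-root vertices of $G(T_j)$ for all $j\ne i$, and contract $r_iy$. What remains is $G(T_i)$ with root $R$, and induction applies. Otherwise $f_T=a_L+\sum f_{T_i}$. Keep $y$, replace $L$ by a minor $J$ attaining the maximum in $a_L$, and apply induction inside each $G(T_i)$. The vertex $y$ and the graph $J$ together contribute $a_L$ to $e(H)-xv(H)$. The $i$-th subplan contributes $f_{T_i}$, and the root contributes $\binom k2-kx$.

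(b) We may assume that $H$ is nonempty. Since $G(T)$ is connected, we can absorb unused vertices into neighbouring branch sets and keep all edges between branch sets. This preserves $v(H)$ and does not decrease $e(H)$. So we may assume that $H$ is obtained by contracting the parts of a partition of $G(T)$ into connected sets. Let $c(Z)$ be the number of parts that meet a set $Z$, and put $\kappa=(x-k+1)/2>0$.

Consider an occurrence of a subplan $S$ in $T$, and let $R$ now denote the root of the corresponding copy of $G(S)$. A part is \emph{inner} for $S$ if it meets this copy but not $R$. As $R$ separates the other vertices of the copy from the rest of $G(T)$, an inner part lies inside the copy. Define
$$\phi(S)=\#\{\text{edges of $H$ with an end that is inner for }S\}-x\cdot\#\{\text{parts inner for }S\}.$$
We claim that
\begin{equation}\label{eq:claim}
\phi(S)\le f_S\quad\text{always,}\qquad\text{and}\qquad \phi(S)\le(f_S-\kappa)^+\quad\text{if }c(R)<k.
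\end{equation}
This suffices. Indeed, if $c\le k<x$ parts meet the root of $G(T)$, then $e(H)-xv(H)=\phi(T)+\binom c2-cx\le f_T$.

We prove \eqref{eq:claim} by induction, the empty plan being trivial. Let $S=(L;S_1,\dots,S_k)$, write $f_i=f_{S_i}$, and let $y,Y,R_i$ be as in Step 1. By (ii) and \eqref{eq:f},
\begin{equation}\label{eq:sum}
\sum_i f_i-\kappa\le f_S .
\end{equation}
An inner part that misses $Y$ either lies in $L$ or is inner for one of the $S_i$. The parts that lie in $L$ form a minor $J$ of $L$. Outside $J$, each of them is adjacent exactly to the $c(Y)$ parts meeting $Y$. The only other possible inner part is the one containing $y$, which is inner exactly when $c(Y)>c(R)$. In that case its edges that have not yet been counted go to parts meeting $R$. Hence
\begin{equation}\label{eq:phi}
\phi(S)\le \mathbf 1_{\{c(Y)>c(R)\}}\,\big(c(R)-x\big)+\Big[e(J)+\big(c(Y)-x\big)v(J)\Big]+\sum_i\phi(S_i).
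\end{equation}
If $c(Y)\le k$, then the term in square brackets is at most $0$ by (i). There are four cases.

\textbf{Case 1:} $c(Y)=k+1$. Then $c(R)=k$, and \eqref{eq:phi} gives $\phi(S)\le a_L+\sum f_i\le f_S$.

\textbf{Case 2:} $c(R)<c(Y)\le k$. Then $c(R)-x\le k-1-x=-2\kappa$. By \eqref{eq:sum}, $\phi(S)\le\sum f_i-2\kappa\le f_S-\kappa$.

\textbf{Case 3:} $c(R)=c(Y)=k$. Then $y$ shares its part with a root vertex, say $r_1$. For $i>1$ the clique $R_i$ contains both $y$ and $r_1$, so $c(R_i)<k$. Thus
$$\phi(S)\le f_1+\sum_{i>1}(f_i-\kappa)^+.$$
If the last sum vanishes, this is at most $f_1\le f_S$. Otherwise it is at most $\sum f_i-\kappa\le f_S$.

\textbf{Case 4:} $c(R)=c(Y)<k$. Then $c(R_i)<k$ for all $i$, so $\phi(S)\le\sum(f_i-\kappa)^+$. If at most one term is positive, this is at most $(f_S-\kappa)^+$, since $f_i\le f_S$. Otherwise it is at most $\sum f_i-2\kappa\le f_S-\kappa$.
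\end{proof}

\noindent
\textbf{Step 3: millipedes.}
A \emph{segment} $P=(L;T_1,\dots,T_{k-1})$ consists of a load and $k-1$ plans, its \emph{legs}. The \emph{millipede} $P^n$ is the plan given by
$$P^0=\emptyset,\qquad P^{n+1}=(L;T_1,\dots,T_{k-1},P^n).$$
The \emph{surplus} and the \emph{boundary term} of $P$ are
$$s_P=a_L+\sum_{i=1}^{k-1}f_{T_i}\qquad\text{and}\qquad g_P=\max_{1\le i\le k-1} f_{T_i}.$$
By \eqref{eq:slope}, the continuous function $s_P$ decreases strictly from $+\infty$ to $-\infty$, so it has a unique zero. From \eqref{eq:f} we get $f_{P^1}=\max(g_P,s_P)$, and $f_{P^{n+1}}=f_{P^n}+s_P^+$ for $n\ge1$. Therefore
\begin{equation}\label{eq:milli}
f_{P^n}=\max(g_P,s_P)+(n-1)s_P^+\qquad(n\ge1).
\end{equation}

\begin{lemma}\label{lem:zero}
If $s_P(x)=0$ and $P$ is admissible at $x$, then $x\in B$.
\end{lemma}

\begin{proof}
Let $\cF$ consist of all minors of the graphs $G(P^n)$, $n\ge1$. By \eqref{eq:milli} and Lemma \ref{lem:minor}(b), every $H\in\cF$ has $e(H)\le xv(H)+g_P(x)$. So $\cF$ is not the class of all graphs, and $\delta(\cF)\le x$. If $0<x'<x$, then $s_P(x')>0$, so $f_{P^n}(x')\to\infty$. By Lemma \ref{lem:minor}(a), the quantity $e(H)-x'v(H)$ is then unbounded above on $\cF$. Hence $\cF$ contains arbitrarily large graphs of density more than $x'$, and $\delta(\cF)=x$.
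\end{proof}

\section{Cluster points of infinite order}\label{sec:order}
This section contains the proofs of Theorems \ref{th:order} and \ref{th:type}. We begin with an example.

Let $k=2$, and let $P$ have load $K_1$ and an empty leg. Then $G(P^n)$ is a row of copies of $K_4$ glued along edges, and $s_P(x)=5-2x$. Let $Q_n$ have an empty load and leg $P^n$. The zero of $s_{Q_n}$ is $(5n+2)/(2n+1)$, and these points of $B$ increase to $5/2$. Now try to repeat the operation, using $Q_n^m$ as a leg, again with an empty load. By \eqref{eq:milli} the new segment has the same zero as $Q_n$, so we gain nothing: the boundary term of $Q_n$ pays for the new segment. To descend further we need a segment that costs more than the current boundary term. When $k\ge3$, segments with many different costs can be manufactured by using earlier millipedes as some of the legs.

We need three definitions. They refer to a fixed $k\ge2$.

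A real number $x$ is \emph{$b$-critical} if some segment $P$ is admissible at $x$ and satisfies $s_P(x)=0$ and $g_P(x)<b$. Such an $x$ lies in $B$ by Lemma \ref{lem:zero}, and it is $b'$-critical for all $b'>b$.

A pair $(x,b)$ is \emph{$\alpha$-rich} if $x$ has an open neighbourhood in which every $b$-critical point has order at least $\alpha$. This is an open condition on $x$, and every pair is $0$-rich.

For $1\le j\le k-1$, a \emph{frame with $j$ holes} is a tuple $K=(L;S_1,\dots,S_{k-1-j})$, viewed as a segment with $j$ legs missing. Its \emph{level} is
$$t_K=-\frac1j\Big(a_L+\sum_i f_{S_i}\Big).$$
Filling every hole with a plan $S$ gives a segment of surplus $j(f_S-t_K)$. The frame is \emph{ready at $x$} if it is admissible at $x$ and $f_{S_i}(x)<t_K(x)$ for every $i$. This too is an open condition on $x$.

\begin{lemma}\label{lem:frame}
Let $K$ be a frame with $j$ holes that is ready at $x$, and let $b<t_K(x)<b'$. If $(x,b')$ is $\alpha$-rich, then $(x,b)$ is $(\alpha+\omega^{j-1})$-rich.
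\end{lemma}

\begin{proof}
We use induction on $j$. The hypotheses remain true in a neighbourhood of $x$. It therefore suffices to assume in addition that $x$ is $b$-critical, and to show that $x$ has order at least $\alpha+\omega^{j-1}$. Let $P$ be a segment witnessing that $x$ is $b$-critical, and put $t=t_K(x)$. Only finitely many loads occur in $K$ and $P$, so everything built from these loads is admissible in one fixed neighbourhood of $x$.

\medskip\noindent
\textbf{Step 1: approaching $x$ from below.}
Let $Q_n$ be the segment obtained by filling every hole of $K$ with $P^n$, and let $x_n$ be the zero of $s_{Q_n}$. By \eqref{eq:milli},
$$s_{Q_n}(x)=j\big(g_P(x)-t\big)<0,$$
whereas $s_{Q_n}(x')\to\infty$ for every fixed $x'<x$. Thus $x_n<x$ and $x_n\to x$.

At $x_n$, the legs in the holes have value $t_K(x_n)$, which tends to $t$. For large $n$ the other legs have smaller values, since $K$ is ready at $x_n$. Consequently,
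\begin{equation}\label{eq:crit}
\text{for every fixed $b''>t$, the point $x_n$ is $b''$-critical for all large $n$.}
\end{equation}
Taking $b''=b'$, we see that $x_n$ has order at least $\alpha$ for large $n$. So $x$ has order at least $\alpha+1$, which settles the case $j=1$.

\medskip\noindent
\textbf{Step 2: new frames at $x_n$.}
Let $j\ge2$ and fix an integer $N\ge1$. By \eqref{eq:milli}, the numbers $f_{P^m}(x_n)$, $m=1,2,\dots$, form an arithmetic progression. As $n\to\infty$, its first term tends to $g_P(x)<b$, and its difference $s_P(x_n)$ is positive and tends to $0$. So for every $z\ge b$ we can choose $m=m(z,n)$ such that $f_{P^m}(x_n)\to z$.

Choose $\theta>0$ with $t-2N(j-1)\theta>b$ and $t+(2N+1)\theta<b'$, and put
$$b_i=t+(2i+1)\theta\qquad(0\le i\le N).$$
For $1\le i\le N$, let $K_{i,n}$ be the frame with $j-1$ holes obtained by filling one hole of $K$ with $P^m$, where $m=m\big(t-2i(j-1)\theta,\,n\big)$. Then
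$$t_{K_{i,n}}(x_n)=\frac{j\,t_K(x_n)-f_{P^m}(x_n)}{j-1}\longrightarrow t+2i\theta .$$
The values at $x_n$ of all the legs present in $K_{i,n}$ have limits less than $t$. Hence, for large $n$ and all $i$, the frame $K_{i,n}$ is ready at $x_n$ and
$$b_{i-1}<t_{K_{i,n}}(x_n)<b_i .$$

\medskip\noindent
\textbf{Step 3: using the frames in turn.}
For large $n$ the pair $(x_n,b_N)$ is $\alpha$-rich, because $x_n\to x$ and $b_N<b'$. Apply the induction hypothesis at $x_n$ to $K_{N,n},K_{N-1,n},\dots,K_{1,n}$, in this order. It follows that $(x_n,b_0)$ is $(\alpha+\omega^{j-2}\cdot N)$-rich. By \eqref{eq:crit}, the point $x_n$ is $b_0$-critical for large $n$, so it has order at least $\alpha+\omega^{j-2}\cdot N$. Therefore $x$ has order at least $\alpha+\omega^{j-2}\cdot N+1$. As $N$ was arbitrary, $x$ has order at least $\alpha+\omega^{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:order}]
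Suppose first that $d$ is the density of a nonempty graph $M$ with no denser minor. Put $h=v(M)$, and let $L_m$ consist of $m$ disjoint copies of $M$. Every minor $J$ of $L_m$ satisfies $e(J)\le d\,v(J)$ and $v(J)\le mh$. So for $0<\epsilon<1$ and $x=d+k+1-\epsilon$, the load $L_m$ satisfies (i), and
$$a_{L_m}(x)=(mh+1)\epsilon-(d+1).$$
Set $\epsilon_m=(d+1)/(mh+1)$ and $x_m=d+k+1-\epsilon_m$. Fix $N\ge1$, and let $m\ge N$ be so large that $Nh\epsilon_m<1/2$. For $0\le u\le N$ we have
$$a_{L_{m-u}}(x_m)=-uh\epsilon_m>-\tfrac12,$$
so $L_{m-u}$ is admissible at $x_m$. The segment with load $L_m$ and empty legs shows that $x_m$ is $b$-critical for every $b>0$.

For $1\le u\le N$, let $K_u$ be the frame with load $L_{m-u}$ and $k-1$ holes. It is ready at $x_m$, and its level there is $t_u=uh\epsilon_m/(k-1)$. Choose
$$0<b_0<t_1<b_1<\dots<t_N<b_N.$$
The pair $(x_m,b_N)$ is $0$-rich. Applying Lemma \ref{lem:frame} to $K_N,\dots,K_1$ shows that $(x_m,b_0)$ is $(\omega^{k-2}\cdot N)$-rich. Thus $x_m$ has order at least $\omega^{k-2}\cdot N$ for all large $m$. The points $x_m$ increase to $d+k+1$, which lies in $B$ because $B$ is closed. As $N$ was arbitrary, $d+k+1$ has order at least $\omega^{k-1}$.

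Any other $d\in B$ is a limit of densities $d_i$ of the kind just treated. Since $B$ is well-ordered, we may take the $d_i$ strictly increasing. Then $d+k+1$ is the limit of a strictly increasing sequence of points of order at least $\omega^{k-1}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:type}]
We use a standard observation: if $x$ has order at least $\alpha\ge1$, then $B\cap(x-\eta,x)$ has order type at least $\omega^\alpha$ for every $\eta>0$. Indeed, let $\beta<\alpha$. By induction on $\alpha$, or trivially if $\beta=0$, the interval $(x-\eta,x)$ contains an increasing infinite sequence of disjoint intervals, each meeting $B$ in a set of order type at least $\omega^\beta$. So the order type is at least $\omega^{\beta+1}$, and we take the supremum over $\beta<\alpha$.

The edgeless graphs show that $0\in B$. By Theorem \ref{th:order}, the point $k+1$ has order at least $\omega^{k-1}$. Hence $B\cap(k,k+1)$ has order type at least $\omega^{\omega^{k-1}}$. The supremum of these ordinals over $k$ is $\omega^{\omega^\omega}$.
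\end{proof}

\section{Gaps}\label{sec:gaps}
To prove Theorem \ref{th:gaps} we take $k=2$ and use dense loads. The following lemma lets us prescribe $a_L(x)$ to within $1$.

\begin{lemma}\label{lem:load}
Let $k=2$, $x\ge3$ and $0\le u\le x-2$. There is a load $L$ with $-u<a_L(x)\le1-u$, all of whose nonempty minors have density at most $x-2$.
\end{lemma}

\begin{proof}
Let $L(m,j)$ be $K_m$ together with one more vertex of degree $j$, where $0\le j\le m$. A minor of $L(m,j)$ is either a spanning subgraph of it or a subgraph of $K_m$. Hence
$$a_{L(m,j)}(x)=\max\Big(a_{K_m}(x),\ 2-x+\binom m2+j-(x-3)(m+1)\Big).$$
This equals $a_{K_m}(x)$ for $j=0$, and grows by at most $1$ when $j$ increases by $1$. Also $L(m,m)=K_{m+1}$. Listing these loads in lexicographic order of $(m,j)$, we obtain a sequence of values that starts at $2-x\le-u$, tends to infinity, and increases by at most $1$ at each step. Let $L$ be the first load in the list with $a_L(x)>-u$. Then $a_L(x)\le1-u$.

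If $L$ had a minor $J$ of density more than $x-2$, then $v(J)>2(x-2)+1$, and
$$a_L(x)\ge2-x+e(J)-(x-3)v(J)>2-x+v(J)>x-1>1,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gaps}]
Let $k=2$ and $n=\lfloor(x-1)/2\rfloor$, and note that $n\le x-2$. We define plans $T_i$ with $f_{T_i}(x)\le i$, starting from $T_0=\emptyset$. Given $T_i$, where $0\le i\le n$, apply Lemma \ref{lem:load} with $u=f_{T_i}(x)$ to obtain a load $L_i$. The segment $P_i=(L_i;T_i)$ then satisfies $0<s_{P_i}(x)\le1$. Put $T_{i+1}=(L_i;T_i,T_i)$. By \eqref{eq:f},
\begin{equation}\label{eq:double}
f_{T_{i+1}}=f_{T_i}+s_{P_i}^+ ,
\end{equation}
so $f_{T_{i+1}}(x)\le i+1$, as required.

Let $x^*$ be the least of the zeros of $s_{P_0},\dots,s_{P_n}$. Then $x^*>x$, and all these surpluses are nonnegative on $[x,x^*]$. In particular, for $0\le i\le n$,
$$a_{L_i}(x^*)\ge-f_{T_i}(x^*)\ge-f_{T_i}(x)\ge-n>-\frac{x^*-1}{2}.$$
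This is condition (ii) at $x^*$, and condition (i) holds by Lemma \ref{lem:load}. Thus every $P_i$ is admissible at $x^*$, and Lemma \ref{lem:zero} gives $x^*\in B$.

It remains to bound $\Delta=x^*-x$. On $[x,x^*]$, equation \eqref{eq:double} reads $f_{T_{i+1}}=a_{L_i}+2f_{T_i}$. By \eqref{eq:slope} and induction,
$$f_{T_i}(x)-f_{T_i}(x^*)\ge(2^i-1)\Delta\qquad(0\le i\le n).$$
One more application of \eqref{eq:slope} gives
$$1\ge s_{P_n}(x)-s_{P_n}(x^*)\ge2^n\Delta,$$
which completes the proof.
\end{proof}

\section{Open problems}\label{sec:open}
\begin{enumerate}
\item Is the order type of $B$ exactly $\omega^{\omega^\omega}$? Equivalently, does $B$ have no point of order at least $\omega^\omega$? In Lemma \ref{lem:frame} the exponent is governed by the number of holes, which our construction can increase only by increasing the density. Frames with arbitrarily many holes at bounded density would be a natural route to a negative answer.
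\item What is the least cluster point of infinite order? By Theorem \ref{th:order} it is at most $3$. Is the order type of $B\cap[0,3)$ exactly $\omega^\omega$?
\item How small is the gap of $B$ that follows a large integer $n$? Theorem \ref{th:gaps} bounds it by $2^{-\lfloor(n-1)/2\rfloor}$. Is it at least $2^{-n^C}$ for some constant $C$?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{BL16}
S.~Bubeck and N.~Linial.
On the local profiles of trees.
\emph{Journal of Graph Theory}, 81:109--119, 2016.

\bibitem{Epp10}
D.~Eppstein.
Densities of minor-closed graph families.
\emph{Electronic Journal of Combinatorics}, 17:R136, 2010.

\bibitem{ENX22}
J.~Erickson, G.~Nivasch, and J.~Xu.
Fusible numbers and Peano Arithmetic.
\emph{Logical Methods in Computer Science}, 18(3), 2022.

\bibitem{KN20}
R.~Kapadia and S.~Norin.
Densities of minor-closed graph classes are rational.
arXiv:2009.13482, 2020.

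\bibitem{KMT26}
A.~Kominatos, R.~Mahmoud, and D.~M. Thilikos.
Obstructions for minor-closed classes of limiting densities below $3/2$.
arXiv:2606.24326, 2026.

\bibitem{Mad67}
W.~Mader.
Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\emph{Mathematische Annalen}, 174:265--268, 1967.

\bibitem{MJP06}
L.~Markenzon, C.~M. Justel, and N.~Paciornik.
Subclasses of $k$-trees: characterization and recognition.
\emph{Discrete Applied Mathematics}, 154:818--825, 2006.

\bibitem{MP19}
C.~McDiarmid and M.~Przykucki.
On the critical densities of minor-closed classes.
\emph{European Journal of Combinatorics}, 75:66--91, 2019. arXiv:1711.06052.

\bibitem{RS04}
N.~Robertson and P.~D. Seymour.
Graph minors. XX. Wagner's conjecture.
\emph{Journal of Combinatorial Theory, Series B}, 92:325--357, 2004.

\end{thebibliography}
\end{document}
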